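\documentclass[11pt]{amsart}

\usepackage{fullpage,amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}

\begin{document}

\title{On the Equality Cases of Godbersen-Type Inequalities for Several Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all cases of equality in the three-body form of Godbersen's inequality. Artstein-Avidan, Chor, and Ostrover proved that
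$|K|\,V(L[j],-M[n-j])\le\binom nj V(K[n-j],L[j])\,V(K[j],M[n-j])$
and left the characterization of equality open. We show that three convex bodies give equality exactly when they are homothets of one simplex. If $L$ and $M$ may have empty interior, just one further nontrivial case appears: they span complementary subspaces, and $K$ splits as a direct sum along these subspaces. We prove the same dichotomy for the higher-order inequalities. No regularity or polytopal structure is assumed.
\end{abstract}
\maketitle

\section{Introduction}

Simplices are extremal in many inequalities that compare a convex body with its reflection. The model result is due to Rogers and Shephard \cite{RS}: a convex body $K$ in $\R^n$ satisfies $|K-K|\le\binom{2n}{n}|K|$, with equality only for simplices. In 1938, Godbersen \cite{God} had proposed a term-by-term version:

\textit{If $K$ is a convex body in $\R^n$ and $1\le j\le n-1$, is it true that
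\[
V(K[j],-K[n-j])\le\binom nj|K|\,?
\]}

Here $V$ is the mixed volume and $K[j]$ stands for $j$ copies of $K$. Kotrbat\'y and Mouamine \cite{KM} recently gave an affirmative answer by comparing $K\times K$ with its diagonal. Fry\v s, Kotrbat\'y, Mouamine, and Wang \cite{FKMW} developed this argument for Schneider's higher-order version of the problem, and gave a related characterization of simplices in terms of faces.

Artstein-Avidan, Chor, and Ostrover \cite[Theorem 1.1]{ACO} then found that the bodies need not coincide. For convex bodies $K,L,M$ in $\R^n$ and $1\le j\le n-1$, they proved
\begin{equation}\label{three}
|K|\,V(L[j],-M[n-j])\le\binom nj V(K[n-j],L[j])\,V(K[j],M[n-j]).
\end{equation}
This contains Godbersen's inequality, and it implies Wills's inequality, the two-body Rogers--Shephard inequality, and Ruzsa's triangle inequality for convex bodies. Without the minus sign, \eqref{three} is an inequality of Lehmann and Xiao \cite{LX}, which is always strict for convex bodies \cite[Theorem 3.3]{ACO}. With the minus sign, equality holds when $K=L=M$ is a simplex. The following question is left open in \cite{ACO}, after the statement of Theorem 1.1 there:

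\textit{For which triples $K,L,M$ does equality hold in \eqref{three}?}

We answer this question and its higher-order analog. Our contribution concerns distinct sets, and we make no claim of novelty when all of them coincide.

\subsection{The Three-Body Inequality}
By continuity, \eqref{three} holds for all nonempty compact convex sets. Both sides vanish if $\dim L<j$ or $\dim M<n-j$. If $|K|=0$, equality just means that the right side vanishes. All other cases are covered by our main result. Throughout, homothets are taken with positive ratio.

\begin{theorem}\label{main}
Let $1\le j\le n-1$, let $K$ be a convex body in $\R^n$, and let $L,M$ be compact convex sets with $\dim L\ge j$ and $\dim M\ge n-j$. Equality holds in \eqref{three} if and only if one of the following is true.
\begin{enumerate}[(a)]
\item $K$, $L$, and $M$ are homothets of one $n$-dimensional simplex.
\item $\dim L=j$, $\dim M=n-j$, and $K=K'+K''$ for compact convex sets $K'$ parallel to $L$ and $K''$ parallel to $M$.
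\end{enumerate}
\end{theorem}

In particular, no equality case lies between the two extremes: either both $L$ and $M$ have full dimension, or both have the least dimension allowed. The theorem also settles equality in two consequences of \eqref{three}, given in \cite[Corollary 1.2 and Section 3.1]{ACO}.

\begin{corollary}\label{cor}
Let $K,L$ be convex bodies in $\R^n$ and let $1\le j\le n-1$.
\begin{enumerate}[(a)]
\item Equality holds in $V(K[j],-L[n-j])\le\binom njV(K[j],L[n-j])$ if and only if $K$ and $L$ are homothetic simplices.
\item Equality holds in $|K\cap L|\,V(L[j],-K[n-j])\le\binom nj|K||L|$ if and only if $K=L$ is a simplex.
\end{enumerate}
\end{corollary}

\subsection{Higher Order and Lists of Bodies}
Fix $m\ge1$ and positive integers $k_0,\dots,k_m$ with sum $n$, and put $j_r=n-k_r$. For $0\le r\le m$, let $\bL_r$ be a list of $j_r$ compact convex sets in $\R^n$. Write $i_1,\dots,i_m$ for the coordinate embeddings of $\R^n$ in $(\R^n)^m$ and $\Delta$ for the diagonal embedding, and set
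\[
\Lambda=V(-\Delta\bL_0,i_1\bL_1,\dots,i_m\bL_m),
\]
a mixed volume in $\R^{mn}$. By \cite[Theorem 4.3]{ACO},
\begin{equation}\label{higher}
|K|\,\Lambda\le\frac{(n!)^m}{(mn)!}\binom{n}{k_0,\dots,k_m}\prod_{r=0}^mV(K[k_r],\bL_r).
\end{equation}
The choice $m=1$, $\bL_0=M[n-j]$, $\bL_1=L[j]$ gives \eqref{three}. Theorem \ref{main} is therefore the case $m=1$ of the next statement.

\begin{theorem}\label{mainhigher}
Let $K$ be a convex body in $\R^n$, and let $\bL_r=L_r[j_r]$ for compact convex sets $L_r$ with $\dim L_r\ge j_r$. Equality holds in \eqref{higher} if and only if one of the following is true.
\begin{enumerate}[(a)]
\item $K,L_0,\dots,L_m$ are homothets of one $n$-dimensional simplex.
\item $\dim L_r=j_r$ for all $r$, and $K=K_0+\dots+K_m$, where $K_r$ is a compact convex set parallel to every $L_s$ with $s\ne r$.
\end{enumerate}
\end{theorem}

When the lists contain different bodies, these need not be simplices (see Remark \ref{trunc}), but $K$ still must be one.

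\begin{theorem}\label{mainlists}
Let $K$ and all members of the lists $\bL_r$ be convex bodies in $\R^n$. Equality holds in \eqref{higher} if and only if $K$ is a simplex and, for each $r$, the mixed area measure $S(\bL_r,B_2^n[k_r-1],\cdot)$ is concentrated on the normal cones of the $j_r$-dimensional faces of $K$.
\end{theorem}

In Section 3, we translate equality into the requirement that certain faces of $K$ intersect. We then show that this requirement passes from $K$ to every polytope whose facet normals are regular normals of $K$. This is the main step, since it lets us replace $K$ by a simplex without knowing anything about its boundary. Section 4 rules out the intermediate dimensions by counting vertices of that simplex, and Section 5 completes the proofs.

\section{Preliminaries and Technical Lemmas}

\subsection{Notation and Standard Facts}
Our reference for this subsection is Schneider \cite{Sch}. All compact convex sets are nonempty, and a convex body is such a set with interior points. We write $|A|$ for volume, $A|H$ for the orthogonal projection onto a subspace $H$, and $B_2^n$ for the unit ball. The linear span of $A-A$ is $\lin A$, and $A$ is parallel to $A'$ if $\lin A\subseteq\lin A'$. The support function of $A$ is $h_A$, and
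\[
F(A,u)=\{x\in A:\langle x,u\rangle=h_A(u)\},\qquad u\in\R^n,
\]
so that $F(A,0)=A$.

A unit vector $w$ is a \emph{regular normal} of a convex body if it is the only outer unit normal at some boundary point. A convex body is the intersection of its supporting half-spaces with regular normals \cite[Section 2.2]{Sch}. Every regular normal lies in the support of the surface area measure, because all normals at nearby boundary points are close to it.

A set \emph{positively spans} a subspace $H$ if its nonnegative linear combinations fill $H$. For $H\neq\{0\}$, this takes at least $\dim H+1$ rays.

The mixed area measure of compact convex sets in $\R^n$ is the nonnegative measure on $S^{n-1}$ with
\[
V(A,A_1,\dots,A_{n-1})=\frac1n\int_{S^{n-1}}h_A\,dS(A_1,\dots,A_{n-1},\cdot)
\]
for all $A$. This identity determines it, since differences of support functions are dense in $C(S^{n-1})$. It is multilinear and weakly continuous. It is also local: its restriction to an open set depends only on the support functions on that set. Mixed volumes are monotone under inclusion, and are positive exactly when one can choose linearly independent segments, one in each argument. They satisfy the Aleksandrov--Fenchel inequality
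\[
V(A,A',A_3,\dots,A_n)^2\ge V(A,A,A_3,\dots,A_n)\,V(A',A',A_3,\dots,A_n).
\]
Finally, let $\bL$ be a list of $j$ sets and let $\dim H=j+1$. The projection formula \cite[Theorem 5.3.1]{Sch} gives
\begin{equation}\label{proj}
S\big(\bL,(B_2^n\cap H^\perp)[n-1-j],\cdot\big)=c_{n,j}\,S^H(\bL|H,\cdot),
\end{equation}
where $c_{n,j}>0$ and $S^H$ is the mixed area measure computed in $H$.

\subsection{The Cone of a List}

\begin{definition}
Let $\bL$ be a list of $j$ compact convex sets in $\R^n$, where $1\le j\le n-1$. We put
\[
U(\bL)=\{0\}\cup\{tu:\ t>0,\ u\in\supp S(\bL,B_2^n[n-1-j],\cdot)\}.
\]
The list is \emph{admissible} if there is a subspace $X$ with $\dim X^\perp\ge j$ such that $\lin L=X^\perp$ for all members $L$ of $\bL$. Its \emph{excess} is then $a=\dim X^\perp-j$.
\end{definition}

The set $U(\bL)$ is a closed cone, in general not convex. All lists in Theorems \ref{mainhigher} and \ref{mainlists} are admissible. The next two lemmas are standard, and their proofs are given in the Appendix.

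\begin{lemma}\label{support}
For any compact convex sets $A_1,\dots,A_{n-1-j}$, the measure $S(\bL,A_1,\dots,A_{n-1-j},\cdot)$ is concentrated on $U(\bL)$.
\end{lemma}

\begin{lemma}\label{product}
\begin{enumerate}[(a)]
\item If $\bL$ is admissible, then $U(\bL)+X=U(\bL)$. If moreover $a=0$, then $U(\bL)=X$.
\item Let $\bL_0,\dots,\bL_m$ be admissible, and let $e_0,\dots,e_m$ be the coordinate embeddings of $\R^n$ in $(\R^n)^{m+1}$. Then
\[
U(e_0\bL_0,\dots,e_m\bL_m)=U(\bL_0)\times\dots\times U(\bL_m).
\]
\end{enumerate}
\end{lemma}

A positive excess forces the cone to be large.

\begin{lemma}\label{span}
Let $\bL$ be an admissible list of $j$ sets with excess $a\ge1$, and let $U=U(\bL)$.
\begin{enumerate}[(a)]
\item If $\dim H=j+1$ and $H\cap X=\{0\}$, then $U\cap H$ positively spans $H$. In particular, $U$ positively spans $\R^n$.
\item If $y_1,\dots,y_p\in X^\perp$ are linearly independent and $p\le a$, then $u\mapsto(\langle u,y_1\rangle,\dots,\langle u,y_p\rangle)$ maps $U$ onto $\R^p$.
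\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ The members of $\bL|H$ have full dimension in $H$. Hence, for every nonzero $y\in H$,
\[
\int\max(\langle y,u\rangle,0)\,dS^H(\bL|H,u)=(j+1)V^H([0,y],\bL|H)>0.
\]
By \eqref{proj} and Lemma \ref{support}, this measure is concentrated on $U\cap H$. So $U\cap H$ lies in no closed half-space of $H$, which is the first claim. The second follows because $X\subseteq U$ and $X^\perp$ is a union of such subspaces $H$.

$(b)$ Let $c\in\R^p$ be nonzero, and choose $w\in X^\perp$ that is mapped to $c$. Since $p\le a$, there is a $j$-dimensional subspace $G\subseteq X^\perp$ orthogonal to all $y_i$. Part (a), applied to $G+\R w$, gives an element $g+tw$ of $U$ with $g\in G$ and $t>0$. Then $t^{-1}g+w\in U$ is mapped to $c$.
\end{proof}

\subsection{The Product Space}
From now on, $\bL_0,\dots,\bL_m$ are admissible lists of lengths $j_0,\dots,j_m$. We denote their subspaces, excesses, and cones by $X_r$, $a_r=k_r-\dim X_r$, and $U_r$. Put
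\[
N=(m+1)n,\qquad \cC=(e_0\bL_0,\dots,e_m\bL_m),\qquad Dx=(x,\dots,x)\in\R^N.
\]
The list $\cC$ has $N-n$ members. The proof of \cite[Theorem 4.3]{ACO}, which extends the idea of \cite{KM}, derives two identities from the projection formula:
\begin{align}
\binom NnV(DA_1,\dots,DA_n,\cC)&=V(A_1,\dots,A_n)\,\Lambda,\label{left}\\
\binom NnV(K^{m+1}[n],\cC)&=\frac{(n!)^m}{(mn)!}\binom{n}{k_0,\dots,k_m}\prod_{r=0}^mV(K[k_r],\bL_r).\label{right}
\end{align}
Here $K^{m+1}$ is the Cartesian power. Thus \eqref{higher} expresses monotonicity under the inclusion $DK\subseteq K^{m+1}$. The right side of \eqref{right} is positive for a convex body $K$, so equality in \eqref{higher} forces $\Lambda>0$.

\section{Reduction to a Simplex}

\subsection{A Criterion for Equality}

\begin{definition}
A compact convex set $A\subseteq\R^n$ is \emph{compatible} if
\[
h_A(u_0+\dots+u_m)=h_A(u_0)+\dots+h_A(u_m)\qquad\text{for all }u_0\in U_0,\dots,u_m\in U_m.
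\]
\end{definition}

Equivalently, the faces $F(A,u_0),\dots,F(A,u_m)$ always have a common point. In that case, every point of $F(A,u_0+\dots+u_m)$ belongs to all of them. Applying this at a boundary point with a single normal, we obtain, for a compatible convex body $K$, a regular normal $w$ of $K$, and $u_r\in U_r$,
\begin{equation}\label{ray}
u_0+\dots+u_m\in[0,\infty)w\quad\Longrightarrow\quad u_r\in[0,\infty)w\ \text{ for all }r.
\end{equation}

The proof of the next proposition adapts the usual argument for the Monge--Amp\`ere domination principle (cf.\ Bedford and Taylor \cite{BT}). Equality in the monotonicity of mixed volumes is studied more generally by Bihan and Soprunov \cite{BS} and by van Handel and Wang \cite{vHW}.

\begin{proposition}\label{criterion}
A convex body $K$ gives equality in \eqref{higher} if and only if it is compatible.
\end{proposition}

\begin{proof}
Let $Z=DK$ and $Z'=K^{m+1}$. By Lemma \ref{product}(b), compatibility means that $h_Z=h_{Z'}$ on $U(\cC)$. If this holds, Lemma \ref{support} allows us to replace the copies of $Z$ in $V(Z[n],\cC)$ by $Z'$ one at a time without changing its value. By \eqref{left} and \eqref{right}, we have equality in \eqref{higher}.

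Conversely, assume $V(Z[n],\cC)=V(Z'[n],\cC)$, and suppose that $h_Z<h_{Z'}$ at some point of $\supp S(\cC,B_2^N[n-1],\cdot)$. Take a closed ball $B'$ of radius $\rho>0$ in the interior of $Z'$, and put
\[
Z_\varepsilon=(1-\varepsilon)Z'+\varepsilon B',\qquad W=\conv(Z\cup Z_\varepsilon),\qquad \omega=\{h_{Z_\varepsilon}>h_Z\}\cap S^{N-1}.
\]
For small $\varepsilon>0$, the open set $\omega$ contains that point. On $\omega$ we have $h_W=h_{Z_\varepsilon}<h_{Z'}$. By locality and multilinearity,
\[
S(\cC,W[n-1],\cdot)\ge(\varepsilon\rho)^{n-1}S(\cC,B_2^N[n-1],\cdot)\qquad\text{on }\omega.
\]
Since $h_W\le h_{Z'}$ everywhere, it follows that
\[
V(Z',W[n-1],\cC)-V(W[n],\cC)=\frac1N\int(h_{Z'}-h_W)\,dS(\cC,W[n-1],\cdot)>0.
\]
But $Z\subseteq W\subseteq Z'$, so both mixed volumes on the left equal $V(Z[n],\cC)$. This is a contradiction.
\end{proof}

\subsection{Transfer to Polytopes}

\begin{proposition}\label{transfer}
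Let $K$ be a compatible convex body, and let $P$ be an $n$-dimensional polytope whose outer unit facet normals are regular normals of $K$. Then $P$ is compatible.
\end{proposition}

\begin{proof}
By Proposition \ref{criterion}, we have $\Lambda>0$. Let $\nu=S(\cC,DP[n-1],\cdot)$. Identity \eqref{left} gives a constant $c>0$ such that
\[
\int_{S^{N-1}}f(u_0+\dots+u_m)\,d\nu(u_0,\dots,u_m)=c\int_{S^{n-1}}f\,dS(P[n-1],\cdot)
\]
for every support function $f$. By density, the same is true for every continuous, positively $1$-homogeneous $f$ on $\R^n$. Let $f$ be the distance to the union of the closed rays spanned by the outer facet normals of $P$. The right side then vanishes, so $u_0+\dots+u_m$ lies on one of these rays $\nu$-almost everywhere.

By Lemmas \ref{support} and \ref{product}(b), $\nu$ is concentrated on $U_0\times\dots\times U_m$. Hence \eqref{ray} shows that, $\nu$-almost everywhere, all the $u_r$ lie on one ray. At such points $h_P(\sum u_r)=\sum h_P(u_r)$, that is, $h_{DP}=h_{P^{m+1}}$. Therefore the numbers
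\[
v_i=V(P^{m+1}[i],DP[n-i],\cC),\qquad0\le i\le n,
\]
satisfy $v_1=v_0$. They are nondecreasing, and $v_0>0$ by \eqref{left}. The Aleksandrov--Fenchel inequality gives $v_{i+1}/v_i\le v_1/v_0=1$, so $v_n=v_0$. Thus $P$ gives equality in \eqref{higher}, and it is compatible by Proposition \ref{criterion}.
\end{proof}

The regular normals of $K$ need not include the facet normals of an $n$-dimensional simplex, as the cube shows. We therefore allow lower dimensions.

\begin{corollary}\label{simplex}
If there is a compatible convex body, then there is a compatible simplex of positive dimension.
\end{corollary}

\begin{proof}
Since the body is bounded, finitely many of its regular normals $w_1,\dots,w_p$ positively span $\R^n$. For $b\in[0,\infty)^p$, let
\[
P_b=\{y\in\R^n:\langle w_i,y\rangle\le b_i\text{ for all }i\}.
\]
If all $b_i$ are positive, $P_b$ is compatible by Proposition \ref{transfer}. Every $P_b$ is a decreasing limit of such polytopes, and so is compatible as well.

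Among the cones $G_I=\{y:\langle w_i,y\rangle\le0\text{ for }i\in I\}$ that are nonzero linear subspaces, choose one of least dimension and call it $G=G_I$. This is possible because $G_\varnothing=\R^n$. The projections $\bar w_i$ of the $w_i$ onto $G$ positively span $G$, and they vanish for $i\in I$. By Carath\'eodory's theorem, there is a nonempty set $J$ of at most $\dim G+1$ indices such that the $\bar w_i$, $i\in J$, are nonzero and have a vanishing linear combination with positive coefficients. Then $G_{I\cup J}$ is a proper linear subspace of $G$, and hence equals $\{0\}$. Consequently
\[
T=\{y\in G:\langle w_i,y\rangle\le1\text{ for }i\in J\}
\]
is bounded. It has full dimension in $G$ and at most $\dim G+1$ facets, so it is a simplex. Finally, $T=P_b$ if we take $b_i=0$ on $I$, $b_i=1$ on $J$, and the other $b_i$ large.
\end{proof}

\section{Excluding the Intermediate Dimensions}

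Throughout this section, $K$ is a compatible convex body. We write
\[
Y_r=\sum_{s\ne r}X_s,\qquad E=(X_0+\dots+X_m)^\perp,\qquad e=a_0+\dots+a_m.
\]

\begin{lemma}\label{inject}
If $u,u'\in U_r$ and $u'-u\in Y_r$, then $u=u'$. In particular, the sum $X_0+\dots+X_m$ is direct and $\dim E=e$.
\end{lemma}

\begin{proof}
Write $u'-u=\sum_{s\ne r}x_s$ with $x_s\in X_s$. Since $\pm x_s\in U_s$, compatibility gives
\[
h_K(u')=h_K(u)+\sum_{s\ne r}h_K(x_s),\qquad h_K(u)=h_K(u')+\sum_{s\ne r}h_K(-x_s).
\]
Thus $\sum_{s\ne r}(h_K(x_s)+h_K(-x_s))=0$. As $K$ has positive width in every direction, all $x_s$ vanish. Taking $u=0$ and $u'\in X_r$ shows that $X_r\cap Y_r=\{0\}$. Hence $\dim E=n-\sum(k_r-a_r)=e$.
\end{proof}

\begin{lemma}\label{count}
Let $a_r\ge1$, and let $H_0\subseteq E$ be a subspace of dimension $q=e-a_r+1$. If $(U_r|E)\cap H_0$ is contained in a union of $q+1$ rays, then $Y_r=\{0\}$.
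\end{lemma}

\begin{proof}
The subspace $H=H_0\oplus Y_r$ meets $X_r$ only at the origin, and
\[
\dim H=(e-a_r+1)+(n-e-\dim X_r)=j_r+1.
\]
By Lemma \ref{span}(a), $U_r\cap H$ contains at least $\dim H+1$ rays. The projection of $H$ to $E$ has image $H_0$ and kernel $Y_r$, so it is injective on $U_r\cap H$ by Lemma \ref{inject}. It follows that $\dim H\le q$.
\end{proof}

For an $n$-dimensional simplex $T$, let
\[
\Sigma_j(T)=\{u\in\R^n:\dim F(T,u)\ge j\}.
\]
This is the union of the normal cones of the $j$-dimensional faces. Equivalently, it is the set of nonnegative combinations of at most $n-j$ outer facet normals of $T$.

\begin{proposition}\label{dichotomy}
If $e>0$, then $X_r=\{0\}$ for all $r$, the body $K$ is a simplex, and $U_r=\Sigma_{j_r}(K)$ for all $r$.
\end{proposition}

\begin{proof}
\textit{Step 1: at least two excesses are positive.} Suppose that only $a_r$ is positive. Then $q=1$ in Lemma \ref{count}, and its hypothesis holds because a line consists of two rays. So $Y_r=\{0\}$. This is impossible, since $\dim X_s=k_s\ge1$ for $s\ne r$.

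\smallskip
By Corollary \ref{simplex}, we may fix a compatible simplex $T$ of least positive dimension $d$. Let $p_0,\dots,p_d$ be its vertices, and put $I(u)=\{i:p_i\in F(T,u)\}$. Compatibility says that
\begin{equation}\label{meet}
I(u_0)\cap\dots\cap I(u_m)\ne\varnothing\qquad\text{for all }u_r\in U_r.
\end{equation}

\textit{Step 2: $\lin T\subseteq E$.} Otherwise there are $s$ and $x\in X_s$ such that $T'=F(T,x)$ is a proper face of $T$. Take any $u_r\in U_r$, $0\le r\le m$. For large $t$ we have $F(T,u_s+tx)=F(T',u_s)$, and $u_s+tx\in U_s$ by Lemma \ref{product}(a). Hence some point of $F(T',u_s)$ lies in $F(T,u_r)$ for all $r\ne s$. This point belongs to every $F(T',u_r)$, so $T'$ is compatible. By the choice of $d$, the face $T'$ is a single point $p$.

By Step 1, there is $r\ne s$ with $a_r\ge1$. For every $u\in U_r$, the face $F(T,u)$ meets $F(T,x)=\{p\}$. Since $U_r$ positively spans $\R^n$, every linear functional attains its maximum over $T$ at $p$. Thus $T=\{p\}$, a contradiction.

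\smallskip
\textit{Step 3: counting vertices.} We claim that
\begin{equation}\label{avoid}
\text{if }J\subseteq\{0,\dots,d\}\text{ and }\#J\le\min(a_r,d),\text{ then }I(u)\cap J=\varnothing\text{ for some }u\in U_r.
\end{equation}
This is trivial for empty $J$. Otherwise, choose $l\notin J$. By Step 2, the vectors $p_i-p_l$, $i\in J$, are linearly independent elements of $X_r^\perp$. Lemma \ref{span}(b) gives $u\in U_r$ having negative inner product with each of them, which proves the claim.

We have $d\le e$ by Step 2. If $d<e$, then $\sum_r\min(a_r,d)\ge d+1$, because two excesses are positive. We could then partition $\{0,\dots,d\}$ into sets $J_r$ with $\#J_r\le\min(a_r,d)$, and \eqref{avoid} would contradict \eqref{meet}. Hence $d=e$. In the same way,
\begin{equation}\label{large}
\#I(u)\ge e-a_r+1\qquad\text{for all }u\in U_r,
\end{equation}
since otherwise $I(u)$ could be partitioned into sets $J_s$, $s\ne r$, with $\#J_s\le a_s$.

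\smallskip
\textit{Step 4: all $X_s$ vanish.} Let $a_r\ge1$ and $q=e-a_r+1$. Take the affine map from the affine hull of $T$ onto $\R^q$ that sends $p_0,\dots,p_q$ to the vertices of a simplex $T_0$ and all other $p_i$ to the centroid of $T_0$. Let $H_0$ be the orthogonal complement in $E$ of the kernel of its linear part. Vectors of $H_0$ correspond to linear functionals on $\R^q$. A nonzero $u\in H_0$ has $\#I(u)\ge q$ only if it corresponds to an outer normal of one of the $q+1$ facets of $T_0$.

Since $I(u)$ depends only on $u|E$, inequality \eqref{large} shows that Lemma \ref{count} applies. Thus $Y_r=\{0\}$. This holds for two different $r$, so all $X_s$ vanish. Consequently $d=e=n$ and $a_r=k_r$ for every $r$.

\smallskip
\textit{Step 5: $U_r=\Sigma_{j_r}(T)$.} The inclusion $\subseteq$ is \eqref{large}. Conversely, let $\#I(v)=j_r+1$ and fix $l\in I(v)$. There are $k_r$ indices outside $I(v)$, so Lemma \ref{span}(b) provides $u\in U_r$ with
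\[
\langle u,p_i-p_l\rangle=\langle v,p_i-p_l\rangle<0\qquad\text{for }i\notin I(v).
\]
Then $I(u)\subseteq I(v)$, and the two sets are equal by \eqref{large}. Hence $u$ and $v$ have the same inner product with every $p_i-p_l$, and $v=u\in U_r$. Such vectors $v$ are dense in $\Sigma_{j_r}(T)$, and $U_r$ is closed.

\smallskip
\textit{Step 6: $K$ is a homothet of $T$.} Let $w$ be a regular normal of $K$, and write it as a nonnegative combination of $n$ outer facet normals of $T$. Suppose that two coefficients are positive. Divide the $n$ terms into groups of sizes $k_0,\dots,k_m$ so that these two terms lie in different groups. By Step 5, the sum $u_r$ of the $r$-th group belongs to $U_r$. Two of the $u_r$ are linearly independent, contrary to \eqref{ray}. So every regular normal of $K$ is a facet normal of $T$. As $K$ is the intersection of its supporting half-spaces with regular normals, it is a homothet of $T$.
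\end{proof}

\section{The Cases of Equality}

It remains to recover a body from its cone.

\begin{lemma}\label{recover}
Let $L$ be a convex body, $T$ an $n$-dimensional simplex, and $1\le j\le n-1$. If $U(L[j])\subseteq\Sigma_j(T)$, then $L$ is a homothet of $T$.
\end{lemma}

\begin{proof}
We keep the notation $p_i$ and $I(u)$. It suffices to show that every regular normal $w$ of $L$ is a facet normal of $T$. Suppose instead that $\#I(w)\le n-1$. For a nonempty set $J$ of indices, let $N_J$ be the space of vectors $u$ for which $\langle u,p_i\rangle$ is the same for all $i\in J$. Then $\dim N_J=n+1-\#J$, so there is a unit vector $\xi\in N_{I(w)}$ orthogonal to $w$.

Choose an open neighborhood $\omega\subseteq S^{n-1}\setminus\{\pm\xi\}$ of $w$ on which $I(u)\subseteq I(w)$. Then $\Sigma_j(T)\cap\omega$ is covered by the spaces $N_J$ with $J\subseteq I(w)$ and $\#J=j+1$. Each of these contains $\xi$ and meets $\xi^\perp$ in dimension $n-1-j$. So, for a dense set of $j$-dimensional subspaces $G\subseteq\xi^\perp$, the space $H=G+\R\xi$ meets each of them only in $\R\xi$. For these $G$, Lemma \ref{support} and \eqref{proj} give
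\[
S\big(L[j],(B_2^n\cap H^\perp)[n-1-j],\omega\big)=0.
\]
Since $\omega$ is open, weak continuity extends this to every $j$-dimensional $G\subseteq\xi^\perp$.

Now take $G$ containing $w$. By \eqref{proj}, $w$ is outside the support of the surface area measure of $L|H$. However, a boundary point of $L$ with unique normal $w$ projects to a boundary point of $L|H$ with unique normal $w$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainlists}]
Here $e=n$, so necessity follows from Propositions \ref{criterion} and \ref{dichotomy}. Conversely, let $K$ be a simplex with $U_r\subseteq\Sigma_{j_r}(K)$ for all $r$. If $u_r\in U_r$, then $F(K,u_r)$ omits at most $k_r$ of the $n+1$ vertices. Since $\sum k_r=n$, some vertex lies in all these faces. Thus $K$ is compatible, and Proposition \ref{criterion} gives equality.
\end{proof}

\begin{proof}[Proof of Theorems \ref{mainhigher} and \ref{main}]
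Condition (a) of Theorem \ref{mainhigher} gives equality by Theorem \ref{mainlists}. Under condition (b), we have $U_r=X_r$. After a translation, $K_r\subseteq X_s^\perp$ whenever $s\ne r$. Hence, for $x_r\in X_r$,
\[
h_K(x_0+\dots+x_m)=\sum_rh_{K_r}(x_r)=\sum_rh_K(x_r),
\]
and Proposition \ref{criterion} again gives equality.

Now assume equality, so that $K$ is compatible. If $e>0$, Proposition \ref{dichotomy} shows that $K$ is a simplex and that each $L_r$ is a convex body with $U(L_r[j_r])=\Sigma_{j_r}(K)$. Lemma \ref{recover} then yields (a).

If $e=0$, then $\dim L_r=j_r$ and $U_r=X_r$ for all $r$, and $\R^n=X_0\oplus\dots\oplus X_m$ by Lemma \ref{inject}. The spaces $E_r=Y_r^\perp=\bigcap_{s\ne r}\lin L_s$ form the dual decomposition of $\R^n$. Let $K_r$ be the projection of $K$ onto $E_r$ along the other summands. For $x_r\in X_r$, compatibility gives
\[
h_{K_0+\dots+K_m}(x_0+\dots+x_m)=\sum_rh_{K_r}(x_r)=\sum_rh_K(x_r)=h_K(x_0+\dots+x_m).
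\]
Thus $K=K_0+\dots+K_m$, which is (b). Theorem \ref{main} is the case $m=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
$(a)$ Apply Theorem \ref{main} to the triple $K,K,L$.

$(b)$ Sufficiency follows from (a). If equality holds, then $Q=K\cap L$ is a convex body. By \eqref{three} and monotonicity,
\[
|Q|\,V(L[j],-K[n-j])\le\binom njV(Q[n-j],L[j])\,V(Q[j],K[n-j])\le\binom nj|L||K|.
\]
Equality in the first step makes $Q,L,K$ homothetic simplices. Equality in the second makes the ratios of homothety equal to $1$. Since $Q$ lies in both bodies, $K=Q=L$.
\end{proof}

\begin{remark}\label{trunc}
In Theorem \ref{mainlists}, the members of the lists need not be simplices. Let $T$ be a tetrahedron in $\R^3$, and obtain $T'$ by cutting off a small neighborhood of one vertex. Since $T'$ meets every edge of $T$, we have $h_{T'}=h_T$ on $\Sigma_1(T)=U(T[1])$. By Lemma \ref{support}, $V(T,T',A)=V(T,T,A)$ for all $A$. So $K=T$, $\bL_0=(T)$, and $\bL_1=(T,T')$ give equality.
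\end{remark}

\begin{remark}
In \cite[Theorems 4.1 and 4.3]{ACO}, the $n$ copies of $K$ may also be replaced by different bodies. The rigidity proved here then fails. In the plane, that inequality reads
\[
V(K_1,K_2)V(-L,M)\le V(K_1,L)V(K_2,M)+V(K_2,L)V(K_1,M).
\]
If $K_1=L=M$ is a triangle $T$, both sides equal $2|T|V(T,K_2)$ for every $K_2$.
\end{remark}

\section{Appendix}
We prove the two facts about mixed area measures stated in Section 2.2.

\begin{proof}[Proof of Lemma \ref{support}]
Suppose first that each $h_{A_i}$ is of class $C^2$ away from the origin. For large $R$, the function $R|u|-h_{A_i}(u)$ is then a support function, so $A_i$ is a Minkowski summand of $RB_2^n$. By multilinearity and nonnegativity,
\[
S(\bL,A_1,\dots,A_{n-1-j},\cdot)\le R^{n-1-j}S(\bL,B_2^n[n-1-j],\cdot).
\]
The general case follows by approximation, since a weak limit of measures concentrated on a closed set is concentrated on that set.
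\end{proof}

\begin{proof}[Proof of Lemma \ref{product}]
For a list $\bL$ of $j\le n-1$ sets, define a locally finite measure $\mu_\bL$ on $\R^n$ by
\[
\int f\,d\mu_\bL=\binom{n-1}{j}\int_{S^{n-1}}\int_0^\infty f(tu)\,t^{n-1-j}\,dt\,dS(\bL,B_2^n[n-1-j],u).
\]
It is multilinear in $\bL$, and continuous in $\bL$ when tested against continuous functions of compact support. If it is nonzero, its support is $U(\bL)$. This is the case for admissible $\bL$, because $V(\bL,B_2^n[n-j])>0$.

For a polytope $Q$ and $0\le j\le n$, put
\[
\mu_j(Q)=\sum_{\dim F=j}\mathcal H^j(F)\,\mathcal H^{n-j}|_{N(Q,F)}.
\]
Here $F$ runs over the faces of $Q$, including $Q$ itself, $N(Q,F)$ is the normal cone, and $\mathcal H$ denotes Hausdorff measure. The formula for the area measures of a polytope \cite[Section 4.2]{Sch} says that $\mu_j(Q)=\mu_{Q[j]}$ for $j<n$, while $\mu_n(Q)=|Q|\delta_0$.

$(a)$ If $\lin Q\subseteq X^\perp$, all normal cones of $Q$ are invariant under translations from $X$, and so is $\mu_j(Q)$. If also $\dim X^\perp=j$, then $\mu_j(Q)$ is concentrated on $X$. Both properties pass to $\mu_\bL$ by polarization and approximation.

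$(b)$ The faces of a product of polytopes are products of faces, and the same is true of their normal cones. With $p=j_0+\dots+j_m$, we thus have
\[
\mu_p(Q_0\times\dots\times Q_m)=\sum_{\substack{l_0+\dots+l_m=p\\0\le l_r\le n}}\mu_{l_0}(Q_0)\otimes\dots\otimes\mu_{l_m}(Q_m).
\]
Assume first that the lists consist of polytopes $L_{r,i}$, and substitute $Q_r=\sum_it_{r,i}L_{r,i}$. Comparing the coefficients of $\prod_{r,i}t_{r,i}$ gives
\[
p!\,\mu_{(e_0\bL_0,\dots,e_m\bL_m)}=j_0!\cdots j_m!\;\mu_{\bL_0}\otimes\dots\otimes\mu_{\bL_m}.
\]
This identity extends to all lists by approximation. Taking supports proves the claim.
\end{proof}

\end{document}
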